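\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\bc}{\mathbf c}
\newcommand{\ii}{\mathrm i}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}

\title{Exact resummation of the small-time expansion of the Fokker--Planck kernel for space and time dependent diffusion and drift coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that Bilal's formal small-time expansion of the Fokker--Planck kernel can be resummed to the exact kernel. The diffusion matrix and the drift are analytic in space, and the drift may grow linearly. In time they need only be Borel summable, so their own Taylor series may diverge. The kernel is the Laplace transform of a function that is analytic except at the actions of the geodesics of the \emph{initial} metric. Its jumps there are given by Bilal's coefficients, continued along these geodesics. For almost all endpoints this reconstructs the kernel, and Bilal's series alone is Borel summable to the kernel if and only if the geodesic is unique. Conversely, summability of the expansion forces summability of the coefficients in time. We treat three examples, including Bilal's non-trivial one.
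\end{abstract}

\section{Introduction}

\subsection{Motivation}

The Fokker--Planck equation can rarely be solved in closed form when its coefficients vary in both space and time. Bilal \cite{Bilal} constructed its kernel as a formal series
\begin{equation}\label{series}
K(t,x,y)\sim K_0(t,x,y)\sum_{r\ge0}F_r(x,y)\,t^r ,\qquad
K_0=(4\pi t)^{-d/2}e^{-\ell^2(x,y)/4t},
\end{equation}
where $\ell$ is the distance defined by the diffusion matrix at time zero. He derived a recursion for the $F_r$ and computed the first orders. For smooth coefficients, expansions of this type are known to be asymptotic \cite{GL}, and low orders on the diagonal were computed in \cite{GKP}.

An asymptotic series does not fix the kernel at any positive time, and \eqref{series} diverges already on the hyperbolic plane \cite{Dunne}. The question is whether the $F_r$ nevertheless contain the exact answer. It is a version of the question of Balian and Bloch \cite{BB} on recovering quantum quantities from classical ones.

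The closest results we know are the following. Harg\'e \cite{H1,H2} proved Borel summability for the flat Laplacian with time-independent scalar and vector potentials that are Fourier transforms of measures with Gaussian decay. In \cite{H3} he gave a representation formula for time-dependent operators whose diffusion matrix does not depend on $x$. Li, Li and Tang \cite{LLT} proved the local bound $|F_r|\le C^{r+1}r!$ for the Laplacian of a static analytic metric. Following Kontsevich, they conjecture that its Borel singularities come from complex geodesics. In this paper we answer the question for diffusion matrices and drifts that depend on both space and time.

\subsection{Outline of the approach and results}

Let $M$ be a connected real analytic manifold of dimension $d$ without boundary. As in \cite{Bilal}, we write the equation as $\partial_tu=\cD(t)u$ with
\begin{equation}
\cD(t)u=\operatorname{div}\big(G(t)\,du\big)+A(t)\cdot du+W(t)u .
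\end{equation}
The coefficients are real, $G$ is symmetric, and $g=G(0)^{-1}$ is a complete Riemannian metric. The divergence, the measure $\mu$, the distance $\ell$, all norms and all geodesics refer to $g$. We fix $y\in M$ and put $\rho=\ell(\cdot,y)$.

The kernel $K(t,x,y)=K(t,x;0,y)$ is the minimal fundamental solution with respect to $\mu$. It is the increasing limit of the Dirichlet kernels $K_j$ of smooth relatively compact domains $M_j$ that exhaust $M$. If $M$ is closed, $M_j=M$.

We make three assumptions, with constants $R,\Lambda>0$. Here $H^\infty(U)$ denotes the bounded holomorphic functions on $U$.
\begin{itemize}
\item[(H1)] Every point has a complex coordinate neighbourhood $U$ in which each component $c$ of $G,A,W$ has the form
\[
c(t,x)=\frac1t\int_0^\infty e^{-\sigma/t}\,\hat c(\sigma,x)\,d\sigma ,
\]
with $\hat c\in C^1([0,\infty);H^\infty(U))$ and $\|\partial_\sigma\hat c\|\le Ce^{\sigma/R}$.
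\item[(H2)] On the disc $\Rea(1/t)>1/R$ and on all of $M$,
\[
|G(t)-G(0)|\le\Lambda|t|,\qquad |A|\le\Lambda(1+\rho),\qquad |W|\le\Lambda(1+\rho)^2 .
\]
\item[(H3)] Each $\hat c$ is real analytic on $[0,\infty)\times M$.
\end{itemize}
Together, (H1) and (H3) say that the coefficients are Borel summable in $t$. They hold in particular if the coefficients are holomorphic and bounded on each $\{|t|<R\}\times U$.

Let $\gamma(s)=\exp_y(sv)$, $0\le s\le1$, be a geodesic. Its \emph{action} is $\zeta_\gamma=|v|^2/4$, and $\iota_\gamma$ is its Morse index. Let $J(v)$ be the Jacobian of $\exp_y$ in parallel frames. We call $\gamma$ \emph{non-degenerate} if $J(v)\neq0$. For small $v$ we regard the $F_r$ as functions of $v$. The first transport equation gives
\begin{equation}\label{F0}
F_0=J^{-1/2}e^{\Theta},\qquad
\Theta(v)=\int_0^1\Big[\frac s4\,\partial_tG(0)(\dot\gamma^\flat,\dot\gamma^\flat)-\frac12\,g\big(A(0),\dot\gamma\big)\Big]ds .
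\end{equation}
Throughout, $m=d+4$ and $b=m-1-d/2$.

\begin{theorem}\label{T1}
Assume (H1)--(H3). There are $t_*>0$, depending only on $R$ and $\Lambda$, and a continuous function $V$ with $|V(\zeta,x)|\le Ce^{\zeta/t_*}$ locally uniformly in $x$, such that
\begin{equation}\label{Laplace}
K(t,x,y)=t^{-m}\int_0^\infty e^{-\zeta/t}\,V(\zeta,x)\,d\zeta ,\qquad 0<t<t_* .
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $V$ vanishes for $\zeta\le\ell^2(x,y)/4$. It is real analytic in $(\zeta,x)$ except at the points $(\zeta_\gamma,\gamma(1))$, where $\gamma$ runs over the geodesics issuing from $y$.
\item[(ii)] Each $f_r=F_r/F_0$ continues meromorphically to all of $T_yM$ and is analytic where $J\neq0$. For non-degenerate $\gamma$ put $F_r^\gamma=|J(v)|^{-1/2}e^{\Theta(v)}f_r(v)$. Then
\begin{equation}
V_\gamma(\eta)=(4\pi)^{-d/2}\sum_{r\ge0}\frac{F_r^\gamma\,\eta^{r+b}}{\Gamma(r+b+1)}
\end{equation}
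converges for small $\eta>0$.
\item[(iii)] Suppose that all geodesics from $y$ to $x$ with action $\zeta_0$ are non-degenerate. Then the restriction of $V(\cdot,x)$ to the left of $\zeta_0$ continues analytically through the upper half of a small disc around $\zeta_0$. If $V^{\curvearrowright}$ denotes this continuation, then for small $\eta>0$
\begin{equation}\label{jump}
V(\zeta_0+\eta,x)=V^{\curvearrowright}(\zeta_0+\eta,x)+\sum_{\gamma(1)=x,\ \zeta_\gamma=\zeta_0}(-\ii)^{\iota_\gamma}\,V_\gamma(\eta).
\end{equation}
\end{itemize}
\end{theorem}

Off the cut locus of $y$, the $F^\gamma_r$ of the shortest geodesic are the $F_r(x,y)$ of \eqref{series}. There we put $\cB(\sigma,x)=(4\pi)^{d/2}V(\ell^2/4+\sigma,x)$, so that
\begin{equation}\label{Borel}
K=K_0\,t^{-b-1}\int_0^\infty e^{-\sigma/t}\,\cB(\sigma,x)\,d\sigma .
\end{equation}
We call \eqref{series} \emph{Borel summable to $K$} if $\sum_rF_r\sigma^{r+b}/\Gamma(r+b+1)$ converges near $0$, continues analytically along $(0,\infty)$, and gives $K$ for small $t$ when inserted in \eqref{Borel}.

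\begin{theorem}\label{T2}
Assume (H1)--(H3).
\begin{itemize}
\item[(a)] For almost every $x$, all geodesics from $y$ to $x$ are non-degenerate. For such $x$, rules (i) and (iii) construct $V(\cdot,x)$, and hence the exact kernel, from the numbers $\zeta_\gamma$, $\iota_\gamma$ and $F_r^\gamma$.
\item[(b)] Let $x$ lie off the cut locus of $y$. Then for all $N$ and $t\le t_*/2$,
\[
\Big|K/K_0-\sum_{r<N}F_rt^r\Big|\le C^{N+1}N!\,t^N .
\]
Truncation at $N\approx1/(Ct)$ therefore leaves an exponentially small error.
\item[(c)] If in addition only one geodesic joins $y$ to $x$, then $\sigma^{-b}\cB$ is real analytic near $[0,\infty)\times\{x\}$, and \eqref{series} is Borel summable to $K$. For almost every $x$, uniqueness of the geodesic is also necessary for this summability.
\end{itemize}
\end{theorem}

The criterion in (c) involves neither the drift nor $G(t)$ for $t>0$. The function $V$ exists under (H1) and (H2) alone, and the remaining assumption cannot be weakened.

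\begin{theorem}\label{T3}
Assume only (H1) and (H2), and let $x_0\in M$. Suppose that, for all $y$ in a non-empty open set disjoint from the cut locus of $x_0$, formula \eqref{Borel} holds near $x_0$, with $\sigma^{-b}\cB$ real analytic near $[0,\infty)\times\{x_0\}$ and non-zero at $\sigma=0$. Then every $\hat c$ is real analytic near $[0,\infty)\times\{x_0\}$.
\end{theorem}

Section~\ref{complex} obtains \eqref{Laplace} from an energy estimate at complex times. Sections~\ref{step} and~\ref{broken} cut $[0,t]$ into $n$ steps and show that, on any bounded range of $\zeta$, $V$ is given \emph{exactly} by an integral over broken geodesics. Section~\ref{sing} reads off the singularities, and Section~\ref{conseq} proves Theorems~\ref{T2} and~\ref{T3}. Examples follow in Section~\ref{ex}, and the appendix contains three technical proofs.

\subsection{Some comments}

For a static self-adjoint operator, a formula like \eqref{Laplace} follows from the spectral theorem and the wave equation \cite{Kannai}. That route is not available here. In addition, the metric at the start of each step depends on the expansion variable $t$, in general non-analytically. Sections~\ref{complex} and~\ref{step} deal with these two points.

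Several tools are classical. The disc $\Rea(1/t)>{\rm const}$ is that of Nevanlinna and Sokal \cite{Sokal}, and the exponential weights follow Davies \cite{Davies}. Broken geodesics were used for heat kernel asymptotics by Molchanov \cite{Molchanov} and Ludewig \cite{Ludewig}. The computation at a critical point is the local Picard--Lefschetz computation for exponential integrals \cite{Pham}.

The shift $b$ serves only to make $V$ continuous. Our summability is the classical one, along the positive axis. We do not claim analyticity in a uniform strip, which Harg\'e obtains in his narrower class. We also make no claim about complex singularities, or that each $V_\gamma$ separately continues to infinity.

\section{The resummed expansion}

\subsection{The kernel at complex times}\label{complex}

This subsection uses only (H1) and (H2). Let $t$ be complex with $\nu=\Rea(1/t)$ large. Consider the Dirichlet problem on $M_j$ for
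\begin{equation}\label{tau}
\partial_\tau u=t\,\cD(\tau t)u,\qquad 0\le\tau\le1 .
\end{equation}
Since $\Rea t=\nu|t|^2$, assumption (H2) gives, for $\nu\ge2\Lambda$,
\begin{equation}\label{coercive}
\Rea\big[t\,G(\tau t)(\xi,\bar\xi)\big]\ge(\nu-\Lambda)|t|^2|\xi|^2\ge\tfrac12\nu|t|^2|\xi|^2 .
\end{equation}
So \eqref{tau} is parabolic, and its variational solution operator is holomorphic in $t$. Its kernel from $\tau=0$ to $\tau=1$ continues $K_j(t,x,y)$ to complex $t$.

Put $w=e^\psi u$ with $\psi=(1-\tau)(1+\rho^2)$, so that $|d\psi|\le2\rho$. Then
\begin{align*}
\tfrac12\partial_\tau\|w\|^2
&=\int\partial_\tau\psi\,|w|^2-\Rea\Big[t\int G(dw-w\,d\psi,\,d\bar w+\bar w\,d\psi)\Big]\\
&\quad+\Rea\Big[t\int\big(A\cdot(dw-w\,d\psi)+Ww\big)\bar w\Big]\\
&\le-\int(1+\rho^2)|w|^2-\tfrac12\nu|t|^2\|dw\|^2\\
&\quad+C|t|\int\big((1+\rho)|w||dw|+(1+\rho)^2|w|^2\big).
\end{align*}
By Young's inequality and $|t|\le1/\nu$, this is at most $-(1-C'/\nu)\int(1+\rho^2)|w|^2$. Choose $t_*\le\min(1,R/2,1/2\Lambda,1/C')$. For $\nu>1/t_*$, the solution operators of \eqref{tau} are then bounded on $L^2(X)$ for every compact $X$, uniformly in $t$ and $j$.

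Interior estimates (Appendix~\ref{interior}) turn this into
\begin{equation}\label{poly}
|K_j(t,x,y)|\le C|t|^{-d-2},\qquad \Rea(1/t)>1/t_* ,
\end{equation}
uniformly in large $j$ and locally uniformly in $x$. The $x$-derivatives obey similar polynomial bounds. For real $t$ the $K_j$ increase to $K$. By Vitali's theorem they converge on the whole disc, and $K$ satisfies \eqref{poly}. Define
\[
V(\zeta,x)=\frac1{2\pi\ii}\int_{\Rea\lambda=\nu}e^{\lambda\zeta}\lambda^{-m}K(1/\lambda,x,y)\,d\lambda ,\qquad \nu>1/t_* ,
\]
and $V_j$ likewise. The integrand is $O(e^{\nu\zeta}|\lambda|^{-2})$. Hence $V$ is continuous, vanishes for $\zeta\le0$, obeys the stated bound, and is the limit of the $V_j$. Fourier inversion gives \eqref{Laplace}.

\subsection{The equations of one short step}\label{step}

Fix $Z>0$. We write $f\simeq f'$ if $f-f'=O(e^{-Z'/t})$ as $t\downarrow0$ for every $Z'<Z$. Powers of $t$ do not affect this relation. A function $f$ with values in a complex Banach space is \emph{$Z$-summable} if
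\[
f(t)\simeq\frac1t\int_0^Ze^{-\sigma/t}\hat f(\sigma)\,d\sigma
\]
with $\hat f$ real analytic on $[0,Z]$. We then write $f(0)=\hat f(0)$.

\begin{lemma}\label{L1}
(a) If $\Phi$ is measurable and exponentially bounded, and $\int_0^\infty e^{-\zeta/t}\Phi\,d\zeta\simeq0$, then $\Phi=0$ almost everywhere on $[0,Z]$.

(b) If $f$ is $Z$-summable, so are $f(\tau t)$ for $0\le\tau\le1$, $(f(t)-f(0))/t$, and $\Phi\circ f$ for any map $\Phi$ between Banach spaces that is holomorphic near $f(0)$. In particular, products are $Z$-summable.
\end{lemma}

In a chart write $\cD=G^{ij}\partial_i\partial_j+B^i\partial_i+W$. Let $\bc(t)=(c_k)_{k\ge0}$, with $c_k=\partial_t^k(G,B,W)/k!$, be the full time jet of the coefficients. Let $E_L$ be the Banach space of such sequences with norm $\sup_k\|c_k\|_{H^\infty(U)}/(L^kk!)$.

\begin{lemma}\label{L2}
Every point has a neighbourhood $U$ and a number $L$ such that $\bc(t)$ is $Z$-summable with values in $E_L$.
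\end{lemma}

Both lemmas are proved in the appendix. The aim of this subsection is the following statement.

\begin{proposition}\label{P}
Let $X\subset M$ be compact. For all large $n$ and $0\le k<n$ there are functions $\hat a_k(\sigma,z',z)$, real analytic near $\{0\le\sigma\le Z,\ z\in X,\ n\ell^2(z,z')\le4Z\}$ and positive at $\sigma=0$, with the following property. For every large $j$, uniformly in $z\in X$ and $z'\in M_j$,
\[
K_j\Big(\frac{(k+1)t}{n},z';\frac{kt}{n},z\Big)\simeq
\begin{cases}
\displaystyle t^{-d/2-1}e^{-n\ell^2/4t}\int_0^Ze^{-\sigma/t}\hat a_k\,d\sigma, & n\ell^2\le4Z,\\[2mm]
0,& n\ell^2>4Z,
\end{cases}
\]
where $\ell=\ell(z,z')$. Neither $n$ nor $\hat a_k$ depends on $j$.
\end{proposition}

\begin{proof}
We cover $X$ by finitely many charts as in Lemma~\ref{L2}. The objects $\varphi$ and $F_r$ below do not depend on the chart.

\emph{The transport equations.} Let $\bc$ lie in a small complex ball of $E_L$ around $\bc(0)$, and let $G_0$ be its zeroth diffusion matrix. The exponential map of the holomorphic metric $G_0^{-1}$ gives coordinates $\xi$ for $z'$ around $z$, on a fixed polydisc. It is holomorphic in $(\bc,z,\xi)$. Put $\varphi=\frac14G_0^{-1}(z)(\xi,\xi)$. Gauss' lemma gives $G_0(d\varphi,d\varphi)=\varphi$ and $2G_0(d\varphi,dF)=\xi\cdot\partial_\xi F$.

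Let $s$ be the elapsed time and $k_0=(4\pi s)^{-d/2}e^{-\varphi/s}$. Direct differentiation gives $(\partial_s-\cD)(k_0F)=s^{-1}k_0\,\mathcal TF$, where
\begin{equation}\label{T}
\begin{split}
\mathcal TF={}&s\partial_sF+2G(d\varphi,dF)-s\cD F\\
&+\Big[G^{ij}\partial_i\partial_j\varphi+B\cdot d\varphi-\frac d2-\frac{G-G_0}{s}(d\varphi,d\varphi)\Big]F .
\end{split}
\end{equation}
Formally in $s$, we have $\mathcal T=s\partial_s+\xi\cdot\partial_\xi+q-\sum_{k\ge0}s^{k+1}P_k$. Here $q$ vanishes at $\xi=0$, and the $P_k$ are second-order operators with coefficients bounded by $C^{k+1}k!$.

The equation $\mathcal T\sum_rF_rs^r=0$ is solved by
\[
F_0=\big(\det g(z)\det G_0(z)\big)^{-1/2}\exp\Big(-\int_0^1q(u\xi)\frac{du}u\Big)
\]
and $F_r=F_0f_r$, where $f_0=1$ and
\[
f_r(\xi)=\int_0^1u^{r-1}\sum_{k<r}\big(F_0^{-1}P_kF_0\,f_{r-1-k}\big)(u\xi)\,du .
\]
For $\bc=\bc(0)$ this is Bilal's recursion. In that case $q=\frac12\xi\cdot\partial_\xi\log J+A(0)\cdot d\varphi-\partial_tG(0)(d\varphi,d\varphi)$, which gives \eqref{F0}.

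\emph{Growth of the coefficients.} On a polydisc of radius $\varrho_0\le1$ use Nagumo's norms $\|f\|_p=\sup_\xi(\varrho_0-|\xi|_\infty)^p|f(\xi)|$. Cauchy's inequality gives $\|\partial f\|_{p+1}\le e(p+1)\|f\|_p$. Hence $H_r=\|f_r\|_{2r}$ satisfies
\[
H_r\le\frac1r\sum_{k<r}C^{k+1}k!\,(r-k)^2H_{r-1-k}.
\]
Since $k!\,(r-k)^2(r-1-k)!\le r\cdot r!$, induction gives $H_r\le(2C)^rr!$. So $\varphi$ and the $F_r$ are holomorphic in $(\bc,z',z)$ on a fixed domain, and
\begin{equation}\label{Gevrey}
|F_r|\le C\,r!\,\delta^{-r}
\end{equation}
for some $\delta>0$. The same bound holds for their first and second derivatives in $z'$.

\emph{Comparison with the kernel.} Now take $\bc=\bc(t_0)$ with $t_0\ge0$ small, and put $\Sigma_N=\sum_{r<N}F_rs^r$. In $\mathcal T\Sigma_N$, expand the operator acting on $F_r$ by Taylor's theorem, up to total order $N$ in $s$. Lemma~\ref{L2} bounds the remainders and the lower orders cancel, so
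\[
|\mathcal T\Sigma_N|\le C^Ns^N\sum_{r<N}(N-1-r)!\,r! .
\]
After decreasing $\delta$, this is at most $CN!\,(s/\delta)^N$.

Choose a small $r_0$ and a cutoff $\chi$ equal to $1$ for $\ell(z,z')\le r_0$ and to $0$ for $\ell(z,z')\ge2r_0$. Let $s\le h$ and $1+d/2\le N\le\delta/(3h)$. Then $\Sigma_N$ and its first derivatives in $z'$ are bounded, and
\[
|(\partial_s-\cD)(\chi k_0\Sigma_N)|\le Cs^{-1-d/2}\big(N!\,(s/\delta)^N+e^{-r_0^2/5s}\big).
\]
Also $\chi k_0\Sigma_N\,d\mu\to\delta_z$ as $s\to0$. Duhamel's formula and the maximum principle on $M_j$ give, at $s=h$,
\begin{equation}\label{local}
\big|K_j(t_0+h,z';t_0,z)-\chi k_0\Sigma_N\big|\le C_j\big(h^{-d/2}3^{-N}+e^{-r_0^2/6h}\big).
\end{equation}
The numbers $\delta$ and $r_0$ do not depend on $j$.

Take $n\ge6Z\max(1/\delta,1/r_0^2)$, $h=t/n$, $t_0=kt/n$ and $N=\lceil Z/t\rceil$. The right side of \eqref{local} is then $\simeq0$. Since $\varphi=\ell^2/4+O(t)$, the case $n\ell^2>4Z$ follows. In the other case $\chi=1$.

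\emph{The Borel transform of the amplitude.} Put $\Psi(\sigma;\bc)=\sum_rF_r\,(\sigma/n)^r/r!$. By \eqref{Gevrey} it converges for $|\sigma|<6Z$. We claim that
\begin{equation}\label{Watson}
\Sigma_N\simeq\frac1t\int_0^Ze^{-\sigma/t}\,\Psi(\sigma;\bc(t_0))\,d\sigma .
\end{equation}
The terms $r\ge N$ contribute $O(6^{-N})$ to the right side. For $r<N$ and $\sigma\ge Z$ we have $(\sigma/n\delta)^r\le e^{r(\sigma-Z)/n\delta}\le e^{(\sigma-Z)/6t}$. So extending the integrals of these terms to infinity costs $O(Ne^{-Z/t})$, and it produces $\Sigma_N$. This proves \eqref{Watson}.

It remains to treat the dependence of $t_0$ on $t$. We have $e^{-\varphi/h}=e^{-n\ell^2/4t}\,\mathcal E(t)$ with
\[
\mathcal E(t)=\exp\Big(-n\,\frac{\varphi(\bc(kt/n))-\varphi(\bc(0))}{t}\Big).
\]
By Lemmas~\ref{L2} and~\ref{L1}(b), $\mathcal E(t)\Psi(\sigma;\bc(kt/n))$ is $Z$-summable with values in the bounded holomorphic functions of $(\sigma,z',z)$, $|\sigma|<2Z$. Let $\Xi(\sigma';\sigma)$ be its transform. Inserting it in \eqref{Watson} gives the proposition with
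\[
\hat a_k(\sigma)=(n/4\pi)^{d/2}\,\partial_\sigma\int_0^\sigma\Xi(\sigma';\sigma-\sigma')\,d\sigma' .
\]
At $\sigma=0$ this equals $(n/4\pi)^{d/2}\mathcal E(0)F_0>0$.
\end{proof}

We record one more consequence of \eqref{local}. With $t_0=0$, $h=t$ and $N=\lfloor\delta/3t\rfloor$, it shows that \eqref{series} is the asymptotic expansion of $K_j(t,x,y)$ for $x$ close to $y$.

\subsection{Composing the steps}\label{broken}

Let $X$ be the closed ball of radius $2\sqrt Z$ around $y$, and take $n$ large and even. For $z=(z_1,\dots,z_{n-1})$, with $z_0=y$ and $z_n=x$, put
\[
S(z,x)=\frac n4\sum_{k<n}\ell^2(z_k,z_{k+1}).
\]
By the Chapman--Kolmogorov equation, $K_j(t,x,y)$ is the integral over $M_j^{n-1}$ of the product of the $n$ kernels in Proposition~\ref{P}. By the Cauchy--Schwarz inequality, if the first $k$ terms of $S$ add up to at most $Z$, then $z_0,\dots,z_k\in X$.

The region $S>Z$ contributes $\simeq0$. Indeed, let $k$ be the smallest number of terms whose sum exceeds $Z$. The first $k$ steps start in $X$, so the product of their kernels is $\simeq0$ by Proposition~\ref{P}. The remaining kernels have a bounded integral over $z_k,\dots,z_{n-1}$, by the maximum principle.

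On $S\le Z$, Proposition~\ref{P} and Lemma~\ref{L1}(b) show that the product is
\[
\simeq t^{-nd/2-1}e^{-S/t}\int_0^Ze^{-\sigma/t}\,\hat a(\sigma,z,x)\,d\sigma ,
\]
with $\hat a$ real analytic and positive at $\sigma=0$. Therefore $t^{nd/2+1}K_j\simeq\int_0^Ze^{-\zeta/t}Y\,d\zeta$, where
\begin{equation}\label{Y}
Y(\zeta,x)=\int_{S(z,x)\le\zeta}\hat a\big(\zeta-S(z,x),z,x\big)\,d\mu(z).
\end{equation}

Put $p=nd/2+1-m$, a positive integer for large $n$. Then $t^{nd/2+1}K_j$ is also the Laplace transform of the $p$-fold primitive of $V_j$. By Lemma~\ref{L1}(a), this primitive equals $Y$ on $[0,Z]$. Since $Y$ does not depend on $j$, we obtain for all large $j$
\begin{equation}\label{VY}
V=V_j=\partial_\zeta^{\,p}Y\qquad\text{for }\zeta<Z .
\end{equation}
This identity has no error term, and $Z$ is arbitrary.

\subsection{The singularities}\label{sing}

We use two standard results.

The first is Morse theory for broken geodesics \cite[\S16]{Milnor}. The sublevel sets of $S$ below $Z$ are compact. The critical points of $S$ there are the geodesics from $y$ to $x$ with action less than $Z$, and the critical value is $\zeta_\gamma$. The Hessian has index $\iota_\gamma$, and it is non-degenerate exactly when $\gamma$ is.

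The second concerns integrals with parameters. Integrate an analytic density in $z$ over a domain that is proper over the parameters and is locally given by finitely many analytic inequalities. Suppose that at each point the $z$-differentials of the active constraints are independent. Then the integral is analytic in the parameters. Indeed, the analytic wave front set of the integrand lies in the span of the differentials of the active constraints. It thus contains no covector with zero $z$-component, and the push-forward theorem \cite[\S8.5]{Hormander} applies.

Applied to \eqref{Y}, these results show that $Y$ is analytic wherever $\zeta$ is not a critical value of $S$. Also $S\ge\ell^2(x,y)/4$. This proves Theorem~\ref{T1}(i).

\emph{The jump.} Let $\zeta_0<Z$ be as in (iii), and put $\eta=\zeta-\zeta_0$ and $D=(n-1)d$. There are finitely many critical points at this level. Near each one, of index $\iota$, choose analytic Morse coordinates $(u,w)\in\mathbb R^{D-\iota}\times\mathbb R^\iota$ with $S=\zeta_0+|u|^2-|w|^2$.

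Remove the small boxes $\{|w|^2\le\epsilon,\ |u|^2\le2\epsilon\}$. For small $\eta$, the set $\{S\le\zeta\}$ meets only the faces $|w|^2=\epsilon$, and these are transversal to $\{S=\zeta_0\}$. So the integral over the rest of the domain is analytic at $\eta=0$.

Inside a box let $f(\eta,u,w)$ be the integrand, including the Jacobian. Its average over rotations of $u$ and of $w$ is an analytic function of $(\eta,|u|^2,|w|^2)$. Suppose first that $\iota\ge1$. Integrating over $|u|^2\le\eta+|w|^2$ and writing $\beta=|w|^2$, we find that the box contributes
\[
\int_0^\epsilon(\eta+\beta)_+^{\kappa}\,\beta^{\iota/2-1}f_*(\eta,\beta)\,d\beta ,\qquad \kappa=\frac{D-\iota}2,
\]
with $f_*$ analytic. For $\eta<0$ the lower limit is $-\eta$. As $\eta$ moves through the upper half-plane to positive values, this endpoint passes below $\beta=0$. So the true value for $\eta>0$ exceeds the continued one by
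\begin{equation}\label{thimble}
\begin{split}
&-\int_{-\eta}^0(\eta+\beta)^\kappa(\beta-\ii0)^{\iota/2-1}f_*(\eta,\beta)\,d\beta\\
&\qquad=(-\ii)^\iota\int_{|u|^2+|w|^2\le\eta}f(\eta,u,\ii w)\,du\,dw .
\end{split}
\end{equation}
For $\iota=0$ the box contributes nothing when $\eta<0$, and the jump is again the last expression.

The last integral in \eqref{thimble} is $\eta^{D/2}$ times a convergent power series in $\eta$. Its termwise Laplace transform is the Gaussian expansion of $t\int e^{-(S-\zeta_0)/t}a\,d\mu$ at the critical point, with the negative directions rotated by $\ii$. Here $a=\sum_r\partial_\sigma^r\hat a|_{\sigma=0}\,t^r$.

\emph{Identification of the series.} For $|v|^2<4Z$ take $x=\exp_yv$ and the critical point $z_k=\exp_y(kv/n)$. In parallel frames its Hessian $H(v)$ is analytic in $v$. The coefficients of the stationary phase formula \cite[Theorem 7.7.5]{Hormander} are polynomials in $H^{-1}$ and in derivatives of $S$ and $a$. At order $r$ their degree in $H^{-1}$ is at most $3r$. So the expansion just described equals
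\begin{equation}\label{stat}
t^{nd/2+1}(4\pi t)^{-d/2}\,|\det H(v)|^{-1/2}\sum_r\frac{Q_r(v)}{(\det H(v))^{3r}}\,t^r ,
\end{equation}
with all $Q_r$ analytic on the ball $|v|^2<4Z$, and $Q_0>0$.

For small $v$ the critical point is the unique minimum of $S$. Then \eqref{stat} is the asymptotic expansion of $t^{nd/2+1}e^{\ell^2/4t}K_j$. By the remark after Proposition~\ref{P}, it follows that $F_r=Q_r(\det H)^{-3r-1/2}$ for small $v$.

Hence $f_r=Q_r/\big(Q_0(\det H)^{3r}\big)$ is meromorphic on the ball. The case $r=0$ and \eqref{F0} give $e^{2\Theta}\det H=Q_0^2J$ near $v=0$. By analyticity this holds on the whole ball. So $f_r$ is analytic where $J\ne0$, and for every non-degenerate $\gamma$ the series \eqref{stat} equals
\[
t^{p}\cdot t^{m-d/2}(4\pi)^{-d/2}\sum_rF_r^\gamma t^r .
\]
By \eqref{VY} we must differentiate \eqref{thimble} $p$ times, which removes the factor $t^p$. The result is $(-\ii)^{\iota_\gamma}V_\gamma(\eta)$. This proves (ii) and (iii), and completes the proof of Theorem~\ref{T1}.\hfill$\square$

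\subsection{Consequences and the converse}\label{conseq}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) By Sard's theorem, almost every $x$ is a regular value of $\exp_y$. The actions then form a discrete sequence. Before the first one, $V=0$. If $V$ is known to the left of an action, \eqref{jump} gives it immediately to the right. Analytic continuation then gives it up to the next action.

(b) The shortest geodesic is unique and non-degenerate, and it has index $0$. So $\cB=\sum_rF_r\sigma^{r+b}/\Gamma(r+b+1)$ on some interval $[0,2\delta]$. Together with the exponential bound on $V$, this shows that $\cB$ differs from its first $N$ terms by at most $C\sigma^b(\sigma/\delta)^Ne^{\sigma/t_*}$, for all $\sigma\ge0$. Inserting this in \eqref{Borel} gives the estimate.

(c) For $\sigma>0$, analyticity is Theorem~\ref{T1}(i). At $\sigma=0$ it follows from the computation with $\iota=0$, using the Morse lemma with $x$ as a parameter. This proves summability.

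For necessity, note that near a regular value each geodesic defines a local analytic action function of $x$, with differential $\frac12\dot\gamma(1)^\flat$. Distinct geodesics ending at $x$ have distinct final velocities. So two actions coincide only on a countable union of hypersurfaces.

Thus, for almost every $x$, all geodesics are non-degenerate and have distinct actions. If there is a second geodesic, its jump in \eqref{jump} is non-zero, since $F_0^\gamma>0$. Then $\cB$ is not analytic on $(0,\infty)$. By uniqueness of the Laplace transform, \eqref{series} is not Borel summable to $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Put $F=K/K_0$. Its transform, in the convention of (H1), is the derivative $\hat F=\partial_\sigma^b\cB$. If $b$ is a half-integer, this includes one half-integration, which maps $\sigma^b$ times an analytic function to $\sigma^{b+1/2}$ times an analytic function. So $\hat F$ is analytic near $[0,\infty)\times\{x_0\}$, and $\hat F(0)\neq0$.

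The function $F$ solves $\mathcal TF=0$, with $s=t$ and $\varphi=\ell^2/4$ in \eqref{T}. We read this as a linear equation for
\[
u=\big((G-G(0))/t,\ B,\ tW\big),
\]
which has $(d+1)(d+2)/2$ components. Taking that many source points $y$ gives a square system $\mathsf M(t)u(t)=w(t)$.

The entries of $\mathsf M$ and $w$ are linear combinations of $t\partial_tF$, of $F$ and of its $x$-derivatives. The coefficients are analytic in $x$ and polynomial in $t$. Under the transform, $t$ becomes integration and $t\partial_t$ becomes $\sigma\partial_\sigma$. Hence $\hat{\mathsf M}$ and $\hat w$ are analytic.

The row of $\hat{\mathsf M}(0)$ belonging to $y$ is $\hat F(0)\,(-d\varphi\otimes d\varphi,\ d\varphi,\ -1)$. As $y$ varies, $d\varphi(x_0)$ fills an open set. So we can choose the sources such that no non-zero polynomial of degree at most two vanishes at all these covectors. Then $\hat{\mathsf M}(0)$ is invertible near $x_0$.

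Inverting the Laplace transform, in the sense of distributions, gives
\[
\hat{\mathsf M}(0)\hat u(\sigma)+\int_0^\sigma\partial_\sigma\hat{\mathsf M}(\sigma-\sigma')\,\hat u(\sigma')\,d\sigma'=\hat w(\sigma).
\]
By (H1), $\hat u=(\partial_\sigma\hat G,\hat B,\int_0^\sigma\hat W)$ is continuous, so it is the unique continuous solution of this Volterra equation. The Neumann series converges on a convex complex neighbourhood of any interval $[0,Z]$, uniformly for complex $x$ near $x_0$. Hence $\hat u$ is analytic, and so are $\hat G$, $\hat A$ and $\hat W$.
\end{proof}

\section{Examples}\label{ex}

\subsection{A check on the three-sphere}

On the unit sphere $S^3$ take $\cD(t)=\dot f(t)\Delta$, with $f=t+\frac\alpha2t^2+\cdots$ analytic. A change of time variable gives
\[
K=(4\pi f)^{-3/2}e^{f}\sum_\gamma\frac{L}{\sin L}\,e^{-L^2/4f},
\]
where $L$ is the length of $\gamma$ and $0<\ell(x,y)<\pi$. Here $J=(\sin L/L)^2$ and $\iota_\gamma=2\lfloor L/\pi\rfloor$. So $L/\sin L=(-\ii)^{\iota_\gamma}|J|^{-1/2}$. Also
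\[
e^{-L^2/4f}=e^{-L^2/4t}\,e^{\alpha L^2/8}\,(1+O(t)),
\]
while \eqref{F0} gives $\Theta=\alpha L^2/8$. Both the phases and the leading amplitudes agree with \eqref{jump}.

\subsection{A diffusivity that is not analytic in time}

On $\mathbb R$ let $\cD(t)=\partial_x(1+\theta(t,x))\partial_x$. Here $\theta$ is a temperature that itself diffuses: $\partial_t\theta=\partial_x^2\theta$, with initial value $\theta_0=1/(1+x^2)$. The Taylor series $\sum_r(-1)^r(2r)!\,t^r/r!$ of $\theta(t,0)$ diverges.

However, $\theta$ is Borel summable (compare \cite{LMS}), with
\[
\hat\theta(\sigma,x)=\frac1\pi\int_0^\pi\theta_0\big(x+2\sqrt\sigma\cos\alpha\big)\,d\alpha .
\]
This function is analytic. It is bounded, together with its derivatives, for $\sigma\ge0$ and $|\operatorname{Im}x|<1/2$. So (H1) and (H3) hold, and two integrations by parts give (H2).

Geodesics on the line are unique. Hence \eqref{series} is Borel summable to the exact kernel for all $x$ and $y$. The same conclusion holds for every operator satisfying (H1)--(H3) on $\mathbb R^d$ with constant $G(0)$.

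\subsection{Bilal's non-trivial example}

Section 3.3 of \cite{Bilal} computes the first coefficients for
\[
\cD(t)=\Big(1+\frac{\kappa t}{1+t^2}\,\frac{u^2v^2}{1+u^2v^2}\Big)\partial_u^2+\frac{1+2u^2}{1+u^2}\,\partial_v^2-\frac u{1+u^2}\,\partial_u
\]
on $\mathbb R^2$, with a real parameter $\kappa$. The initial metric is $du^2+f^2dv^2$, where $f^2=(1+u^2)/(1+2u^2)\in(\frac12,1]$. One has $W=0$ and $|A|\le C(1+|v|)$, so (H1)--(H3) hold with $R=1/2$.

Along a unit-speed geodesic, $c=f^2\dot v$ is constant and $\dot u^2=1-c^2/f^2$. If $c^2>1/2$, the length is at most $\sqrt2\,|\Delta v|$. If $c^2\le1/2$, then $\dot u^2\ge1/(2+2u^2)$. So $u$ is monotone, and the length is at most $\int\sqrt{2+2u^2}\,|du|$.

Thus all geodesics from $y$ to a nearby point are short, and there is only one. In a neighbourhood of the diagonal, Bilal's series is therefore Borel summable to the exact kernel.

This metric does have conjugate points, since its curvature equals $1$ on the geodesic $u=0$. Take $y=(0,0)$ and $x$ near $(0,v_1)$, with $\pi<v_1<2\pi$. Then $x$ is joined to $y$ by a geodesic of index $1$, as well as by a shortest one. For almost all such $x$ the single series is not Borel summable to $K$, and \eqref{jump} supplies the missing contributions.

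\section{Conclusions}

Under (H1)--(H3), the small-time expansion, continued along the geodesics of the initial metric, determines the Fokker--Planck kernel exactly for $0<t<t_*$. The drift and the time dependence change the coefficients $F_r^\gamma$, but they create no further singularities on the positive Borel axis. One series suffices when the geodesic is unique, and for almost all endpoints only then. Borel summability of the coefficients is the right assumption on the time dependence, since the expansion of the kernel cannot be summable without it.

We have not described the jumps at degenerate geodesics, although \eqref{Y} remains valid there. Nor have we determined the best value of $t_*$.

\appendix
\section{Appendix}

\subsection{Interior estimates}\label{interior}

Let $u$ solve \eqref{tau}, or its transpose backwards in time, with $\nu>1/t_*$. By (H1), the coefficients and their $x$-derivatives are locally bounded, uniformly in $t$.

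In a chart put $w=\chi\,\partial^\alpha u$, with $|\alpha|=k$ and $\chi$ a space-time cutoff. Then $w$ solves the same equation with a source. The source consists of $(\partial_\tau\chi)\partial^\alpha u$ and of $t$ times derivatives of $u$ of order at most $k+1$. Pair the equation with $\bar w$ and integrate by parts once. By \eqref{coercive} and Young's inequality,
\[
\partial_\tau\|w\|^2+c\,|t|^2\|dw\|^2\le C\|u\|^2_{H^k(\operatorname{supp}\chi)} .
\]
So each derivative costs a factor $|t|^{-1}$ on a slightly smaller cylinder. By induction, $\|u\|_{H^k}\le C|t|^{-k}\sup_\tau\|u\|_{L^2(X)}$ in the interior, up to the final time.

Take $k=\lfloor d/2\rfloor+1$, so that $H^k$ embeds in the continuous functions. Apply the estimate first in $x$. It bounds the kernel from time $s\le1/2$ to time $1$ by $C|t|^{-k}$ in $L^2(X)$, as a function of the source point. This kernel solves the transposed equation in $s$ and the source point. A second application therefore bounds it pointwise at $s=0$ by $C|t|^{-2k}$, which gives \eqref{poly}. A larger $k$ in the first application bounds the $x$-derivatives.

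\subsection{Proof of Lemma~\ref{L1}}

(a) For $Z'<Z$, the function $\int_0^{Z'}e^{\lambda(Z'-\zeta)}\Phi\,d\zeta$ is entire and of exponential type in $\lambda$. It is bounded for $\Rea\lambda\le0$, and by assumption also on the positive axis. By the Phragm\'en--Lindel\"of theorem in the two right quadrants, it is bounded everywhere. It tends to $0$ as $\lambda\to-\infty$, so it vanishes identically. Hence $\Phi=0$ almost everywhere on $[0,Z']$.

(b) The first two functions have transforms $\hat f(\tau\sigma)$ and $\hat f'(\sigma)$.

For the third, write $f\simeq f(0)+u$ with $u=\int_0^Ze^{-\sigma/t}\hat f'\,d\sigma$. Then $\Phi(f)\simeq\Phi(f(0))+\sum_{k\ge1}\Phi_k(u,\dots,u)$, where $\Phi_k$ is $k$-linear with norm at most $C^k$. The $k$-th term is the Laplace transform of $\Phi_k$ applied to the $k$-fold convolution of $\hat f'\,1_{[0,Z]}$.

That function is bounded by $C_1^k|\sigma|^{k-1}/(k-1)!$ on $[0,\infty)$. Its restriction to $[0,Z]$ extends holomorphically, with the same bound, to a fixed convex neighbourhood of $[0,Z]$. So the sum over $k$ is analytic on $[0,Z]$ and exponentially bounded on $[0,\infty)$. Its part beyond $Z$ contributes $\simeq0$.\hfill$\square$

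\subsection{Proof of Lemma~\ref{L2}}

The $B^i$ inherit (H1) and (H3) from $G$ and $A$. Put $Z_1=Z+2$. After shrinking $U$, each $\hat c$ is bounded and holomorphic near $[0,Z_1]$, with values in $H^\infty(U)$.

Let $\tau$ be complex with $|\tau-1|\le\epsilon$, where $\epsilon$ is small. In the integral for $c(\tau t)$, deform the path to $0\to\tau Z_1\to Z_1\to\infty$. This gives, uniformly in $\tau$,
\[
c(\tau t)=\frac1t\int_0^{Z_1}e^{-\sigma/t}\,\hat c(\tau\sigma)\,d\sigma+O\big(e^{-(Z+1)/t}\big).
\]
Put $\psi_k=\sigma^k\partial_\sigma^k\hat c$. Cauchy's inequality in $\tau$ yields
\[
\partial_t^kc(t)=t^{-k-1}\int_0^{Z_1}e^{-\sigma/t}\psi_k\,d\sigma+O\big(k!\,(\epsilon t)^{-k}e^{-(Z+1)/t}\big),
\]
with an implied constant independent of $k$.

The function $\psi_k$ vanishes to order $k$ at $0$. For $l\le k$ it satisfies $\|\psi_k^{(l)}\|\le C^{k+1}k!\,l!$ on a fixed neighbourhood of $[0,Z_1]$. Integrate by parts $k$ times. The boundary terms are $-e^{-Z_1/t}\sum_{l<k}t^{l-k}\psi_k^{(l)}(Z_1)$. Using $t^{-l}\le l!\,e^{1/t}$ in all error terms, we get for large $L$
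\[
\partial_t^kc(t)=\frac1t\int_0^Ze^{-\sigma/t}\psi_k^{(k)}\,d\sigma+O\big(L^kk!^2e^{-Z/t}\big).
\]
The sequence $(\psi_k^{(k)}/k!)_{k\ge0}$ is a bounded holomorphic function near $[0,Z]$ with values in $E_L$. This proves the lemma.\hfill$\square$

\end{document}
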